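# The Muskat problem with viscosity jump for $C^1$ interfaces with continuous velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-phase Muskat problem without surface tension, in any dimension and for arbitrary viscosities. Every uniformly $C^1$ interface that lies in a slab, has bounded and uniformly continuous velocity in each phase, and satisfies the Rayleigh–Taylor condition generates a unique local solution. The solution is smooth for positive times. The interface need not be small, a graph, simply connected, periodic or decaying. In particular, the problem is well posed for large data in the critical space $B^1_{\infty,1}$. We also show that, whenever the viscosities differ, the Rayleigh–Taylor condition fails for some smooth graphs that are arbitrarily small in $C^1\cap H^{1+d/2}$, although the heavier fluid lies below. This answers a question recorded as open by Matioc and Prokert.

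## 1. Introduction

Let $n=d+1\ge2$. Two fluids with viscosities $\mu^\pm>0$ and densities $\rho^\pm$ fill regions $D^\pm(t)\subset\mathbb R^n$ separated by an interface $\Gamma(t)$. The unit normal $\nu$ points into the upper phase $D^+$. Write $\mu$, $\rho$ and $k=1/\mu$ for the piecewise constant coefficients. With gravity and permeability normalized to one,
$$\mu u=-\nabla p-\rho e_n,\qquad \operatorname{div}u=0\qquad\text{in }\mathcal D'(\mathbb R^n),\tag{1.1}$$
and $\Gamma$ moves with normal velocity $u\cdot\nu$. The Rayleigh–Taylor (RT) condition is $\inf_\Gamma\sigma>0$, where
$$\sigma=(\nabla p^+-\nabla p^-)\cdot\nu=(\mu^--\mu^+)\,u\cdot\nu+(\rho^--\rho^+)\,\nu_n .$$

### Known results

For $\mu^+\ne\mu^-$, the best results known to me are the following. The large-data results all assume RT.

* **Non-graph interfaces.** Córdoba, Córdoba and Gancedo [8] proved local existence in $\mathbb R^3$ for simply connected, periodic or asymptotically flat surfaces of class $H^4$. See also [3], and [7] for the plane.
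* **Large graphs in all dimensions.** Nguyen and Pausader [17] proved well-posedness in $H^s(\mathbb R^d)$, $s>1+d/2$. Matioc and Prokert [14] constructed a smoothing semiflow in these spaces. They record as open whether $\rho^->\rho^+$ implies RT for every such graph.
* **Large critical data.** Abels, Matioc and Walker [1] proved well-posedness for planar graphs in $B^{1+1/r}_{r,1}(\mathbb R)$, $1<r<\infty$.
* **Small critical data.** Global solutions exist in the Wiener class [10] and in $\dot B^1_{\infty,1}(\mathbb R^d)$ [16].

For equal viscosities, large graphs can be treated in $H^{3/2}(\mathbb R)$ and $\dot H^2\cap W^{1,\infty}(\mathbb R^2)$ [2], and in $L^2\cap\dot C^1$ [6]. For the problem with surface tension and viscosity jump, see [5].

### Definitions

An *interface* is a set $\Gamma=\{\phi=0\}$, with phases $D^\pm=\{\pm\phi>0\}$, where for some constant $M$ and concave modulus of continuity $\omega$,
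$$|\phi-x_n|+|\nabla\phi|\le M,\qquad |\phi|+|\nabla\phi|\ge 1/M,\qquad |\nabla\phi(x)-\nabla\phi(x')|\le\omega(|x-x'|).\tag{1.2}$$
Thus $\Gamma$ is a uniformly embedded $C^1$ hypersurface contained in a slab.

Fix $\gamma=1/4$ and put
$$\langle F\rangle_B=\Big(\frac1{|B|}\int_B|F|^2\Big)^{1/2},\qquad \|F\|_{\mathcal M}=\sup_{x,\ r>0}r^\gamma\langle F\rangle_{B_r(x)}.$$
For each interface, (1.1) has a unique solution $u\in\mathcal M$, which we call its *velocity*. It agrees with the solution selected by the usual conditions at infinity. Both facts are proved in Section 2.

Let $\mathcal A(M,\omega)$ be the class of interfaces satisfying (1.2) for which $|u|\le M$, $u$ has modulus $\omega$ in each phase, and $\sigma\ge1/M$. An interface in some such class is *admissible*.

A *$C^1$ solution* on $[0,T]$ is a family $\Gamma(t)=\{\phi(t,\cdot)=0\}$ satisfying (1.2) uniformly in $t$, with $\nabla_{t,x}\phi$ bounded and uniformly continuous, such that for every $t$
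$$\int_{D^-(t)}u\cdot\nabla\vartheta\,dx=-\int_{\Gamma(t)}\frac{\partial_t\phi}{|\nabla\phi|}\,\vartheta\,dS\qquad\text{for all }\vartheta\in C_c^1(\mathbb R^n).$$
It is a *classical stable solution* if, in addition, $u$ is bounded and uniformly continuous in each space-time phase and $\inf\sigma>0$.

### Results

The initial interface of a classical stable solution is admissible by definition. The main theorem is the converse.

**Theorem A.** For every $(M,\omega)$ there are $T,C>0$ such that the following hold for each $\Gamma_0\in\mathcal A(M,\omega)$.

1. There is a classical stable solution on $[0,T]$ with $\Gamma(0)=\Gamma_0$.
2. Every $C^1$ solution starting from $\Gamma_0$ coincides with it as long as both are defined.
3. $\Gamma(t)$ is $C^\infty$ for $t>0$. For every $j\ge1$, $\|\nabla_\Gamma^j\nu\|_{L^\infty(\Gamma(t))}=o(t^{-j})$ as $t\to0$.
4. If two data in $\mathcal A(M,\omega)$ have defining functions $\phi_0,\tilde\phi_0$ as in (1.2), the Hausdorff distance between the two solutions is at most $C\|\phi_0-\tilde\phi_0\|_\infty^{1/4}$ on $[0,T]$.
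5. If the maximal classical stable solution has finite lifespan $T^*$, then $\Gamma(t)$ leaves every class $\mathcal A(M',\omega')$ as $t\uparrow T^*$.

Write $\mathcal B=B^1_{\infty,1}$.

**Theorem B.**

1. If an interface has $\phi-x_n\in\mathcal B(\mathbb R^n)$, its velocity is bounded and uniformly continuous in each phase. Hence Theorem A applies whenever RT holds.
2. The set $\mathcal O$ of $f\in\mathcal B(\mathbb R^d)$ whose graph satisfies RT is open. Each $f_0\in\mathcal O$ generates a unique maximal solution $f\in C([0,T^*);\mathcal O)$. If $f_0^m\to f_0$ in $\mathcal B$ and $T<T^*$, then $f^m$ exists on $[0,T]$ for large $m$, and $f^m\to f$ in $C([0,T];\mathcal B)$.

**Theorem C.** Let $\mu^+\ne\mu^-$ and $\rho^->\rho^+$. For all $r\in[1,\infty]$, $q\in(1,\infty]$ and $\varepsilon>0$, there is $f\in C_c^\infty(\mathbb R^d)$ with
$$\|f\|_{C^1}+\|f\|_{B^{1+d/r}_{r,q}}<\varepsilon$$
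whose graph has $\sigma<0$ at some point. The case $r=q=2$ is $H^{1+d/2}$.

The space $\mathcal B$ contains $C^{1,\mathrm{Dini}}$, every $B^{1+d/r}_{r,1}$, and $H^s$ for $s>1+d/2$. The surfaces of [8] are uniformly $C^2$ and embedded, so the signed distance provides a defining function as in Theorem B. Thus the data of [1, 8, 14, 17] are all admissible. Section 8 shows that admissible interfaces can lie outside $\mathcal B$, and that they can have handles. Theorem C shows that the summation index $1$ is sharp for the openness of RT.

We do not study the propagation of Sobolev norms. When $\mu^+=\mu^-$, the results of [2, 6] allow unbounded velocities and are not contained in ours.

**Method.** At time $t$ the interface has moved by $O(t)$, so we compare it with the initial interface mollified at scale $t$. For perturbations at that scale, the velocity map is locally close to a constant-coefficient operator (Proposition 5). No summability over scales is needed, because the coarser scales enter only through the value of the initial velocity.

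We borrow several standard ideas: Hanzawa coordinates, Campanato iteration for composite media [13], Alinhac's good unknown as used in [17], and scale-invariant time weights as in [6, 11].

## 2. Norms and elliptic estimates

For $s=m+\alpha$, with $m\ge0$ an integer and $0<\alpha<1$, and for $0<\tau\le1$, put
$$[f]_{s,\tau}=\sum_{j=1}^m\tau^j\|\nabla^jf\|_\infty+\tau^s\sup_{0<|y-y'|\le\tau}\frac{|\nabla^mf(y)-\nabla^mf(y')|}{|y-y'|^\alpha},\qquad \|f\|_{s,\tau}=\|f\|_\infty+[f]_{s,\tau}.$$
These are rescaled Hölder norms, so the product and composition rules hold uniformly in $\tau$. A third subscript indicates a domain. For functions of $(y,z)\in\mathbb R^d\times\mathbb R$, the norms are always taken on $\{z>0\}$ and $\{z<0\}$ separately.

On $\mathbb R^d$ we also use local seminorms. For $s>0$ let $|f|_y=\|f\|_{s,\tau;B_\tau(y)}$. For $s=-\gamma$ let
$$|f|_y=\sup\Big\{(r/\tau)^\gamma\,r^{-d}\Big|\int f(y')\,\vartheta\Big(\frac{y'-y}r\Big)dy'\Big| :\ 0<r\le\tau,\ \vartheta\in C_c^1(B_1),\ \|\vartheta\|_{C^1}\le1\Big\},$$
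and set $\|f\|_{-\gamma,\tau}=\sup_y|f|_y$. Let $\Delta_l$ be the Littlewood–Paley blocks and let $2^j\simeq1/\tau$. In both cases, the standard descriptions of $B^s_{\infty,\infty}$ give
$$\|f\|_{s,\tau}\simeq\sup_y|f|_y\simeq\|\Delta_{<j}f\|_\infty+\sup_{l\ge j}\,(2^l\tau)^s\|\Delta_lf\|_\infty.\tag{2.1}$$

Coefficient matrices below are symmetric, bounded and uniformly elliptic. A coefficient is *flat* if it is constant on each side of a hyperplane. We use three classical facts.

* **Schauder estimate for transmission problems** ([12, Ch. 3], [9]; higher orders follow by tangential differentiation). Let $s>0$ be a non-integer. Suppose $\operatorname{div}(A\nabla w+F)=0$ in a ball $B_{2R}$ centered on $\{z=0\}$, and $\|A\|_{s,R}\le C$. Then
$$\|\nabla w\|_{s,R;B_R}\le C\big(\langle\nabla w\rangle_{B_{2R}}+\|F\|_{s,R;B_{2R}}\big).\tag{S}$$
* **Flat gradient bound** [13]. If $A$ is flat and $\operatorname{div}(A\nabla v)=0$ in $B_{2R}$, then $\sup_{B_R}|\nabla v|\le C\langle\nabla v\rangle_{B_{2R}}$.
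* **Meyers' estimate** [15]. If $A$ is measurable and $\operatorname{div}(A\nabla v)=0$ in $B_{2R}$, then for some $\kappa>0$ the $L^{2+\kappa}$ average of $\nabla v$ on $B_R$ is at most $C\langle\nabla v\rangle_{B_{2R}}$.

**Lemma 1.** There is $\varepsilon_0>0$, depending only on $n$ and the ellipticity, with the following property. Suppose that on every ball $B$ of radius $r\notin[r_0,1/r_0]$ there is a flat $A_B$ with $\int_B|A-A_B|\le\varepsilon_0|B|$. Then solutions of $\operatorname{div}(A\nabla w+F)=0$ in $B_R$ satisfy, for concentric balls with $r\le R$,
$$r^\gamma\langle\nabla w\rangle_{B_r}\le C(r/R)^{\gamma/2}R^\gamma\langle\nabla w\rangle_{B_R}+C\sup_{r\le r'\le R}(r')^\gamma\langle F\rangle_{B_{r'}}.\tag{2.2}$$
For $F\in\mathcal M$ there is a solution on $\mathbb R^n$ with $\nabla w\in\mathcal M$, unique up to constants, and $\|\nabla w\|_{\mathcal M}\le C\|F\|_{\mathcal M}$. If also $F\in L^2$, then $\|\nabla w\|_2\le C\|F\|_2$.

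*Proof.* Let $R\notin[r_0,1/r_0]$. Let $v$ be the $A$-harmonic replacement of $w$ in $B_R$, and let $v_0$ be the $A_{B_R}$-harmonic replacement of $v$ in $B_{R/2}$. The energy estimate, Hölder's inequality and Meyers' estimate give, for some $\kappa'>0$,
$$\langle\nabla(w-v)\rangle_{B_R}\le C\langle F\rangle_{B_R},\qquad \langle\nabla(v-v_0)\rangle_{B_{R/2}}\le C\varepsilon_0^{\kappa'}\langle\nabla v\rangle_{B_R}.$$
By the flat gradient bound,
$$\langle\nabla v\rangle_{B_{\lambda R}}\le C(1+\lambda^{-n/2}\varepsilon_0^{\kappa'})\langle\nabla v\rangle_{B_R}\le\lambda^{-\gamma/2}\langle\nabla v\rangle_{B_R},$$
if we fix first $\lambda$ and then $\varepsilon_0$ small. So $m(r)=r^\gamma\langle\nabla w\rangle_{B_r}$ satisfies
$$m(\lambda R)\le\lambda^{\gamma/2}m(R)+CR^\gamma\langle F\rangle_{B_R}.$$
Iterate this, using $m(\lambda R)\le\lambda^{-n/2}m(R)$ at the boundedly many excluded scales. This gives (2.2).

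Letting $R\to\infty$ in (2.2) gives uniqueness. For $F\in L^2\cap\mathcal M$, it also gives the $\mathcal M$ bound for the Lax–Milgram solution. For general $F$, truncate and take a weak limit. ∎

**The velocity.** The coefficient $k$ of an interface satisfies the hypothesis of Lemma 1. At small scales $\Gamma$ is close to its tangent plane, and at large scales it is close to $\{x_n=0\}$.

Let $\bar\rho,\bar k$ be the coefficients of the interface $\{x_n=0\}$, and put $w=p+\bar\rho x_n$. Then $-u=k\nabla w+k(\rho-\bar\rho)e_n$. The last term is bounded and supported in a slab, so it lies in $\mathcal M$. Lemma 1 gives a unique velocity, and $\|u\|_{\mathcal M}\le C$.

By (2.2), any solution of (1.1) with finite energy, or finite energy per period, equals this one. So does any bounded solution that tends to zero uniformly as $|x_n|\to\infty$. Indeed, for such a solution $\operatorname{div}(\bar k\nabla w+F)=0$ with $F$ bounded and supported in a slab. Subtract the solution of this equation given by Lemma 1. The flat gradient bound on large balls shows that the difference is constant.

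For two interfaces, $u_1-u_2=k_2\nabla(p_2-p_1)+F$, where $F=k_2(\nabla p_1+\rho_2e_n)+u_1$ vanishes wherever the phases agree. Hence, for $\mathcal X=\mathcal M$ or $L^2$,
$$\|u_2-u_1\|_{\mathcal X}+\|\nabla(p_2-p_1)\|_{\mathcal X}\le C(1+\|u_1\|_\infty)\,\|1_{D_1^-\triangle D_2^-}\|_{\mathcal X}.\tag{2.3}$$

## 3. Dependence of the velocity on the interface

From now on, constants and rates of convergence depend only on $n,\mu^\pm,\rho^\pm,M,\omega$ and $s$, unless stated otherwise.

### Coordinates

Let $\phi_0$ satisfy (1.2). Mollify it to a function $\phi^\sharp$ with $|\phi^\sharp-\phi_0|+|\nabla\phi^\sharp-\nabla\phi_0|\le1/(100M)$, and let $\Sigma=\{\phi^\sharp=0\}$. For $y\in\Sigma$ and $|z|<2$, let $\Theta(y,z)$ be the time-$z$ flow of $\nabla\phi^\sharp/(8M|\nabla\phi^\sharp|^2)$ starting at $y$.

Then $\Theta$ is a diffeomorphism onto $\{|\phi^\sharp|<1/(4M)\}$, and $\partial_z(\phi_0\circ\Theta)\ge1/(9M)$. Hence $\Gamma_0=\Theta(\{z=h_0(y)\})$, where $|h_0|\le1/10$ and $\nabla h_0$ is bounded and uniformly continuous. For a graph we may instead take $\Sigma=\mathbb R^d$ and $\Theta(y,z)=(y,10Mz)$.

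Each point of $\Sigma$ is the center of a chart defined on the unit ball of $\mathbb R^d$. All derivatives of $\Theta$, of $\Theta^{-1}$ and of the transition maps are uniformly bounded. Norms on $\Sigma$ are suprema over these charts.

Let $S_r$ be convolution in charts with an even mollifier at scale $r$, patched with a fixed partition of unity. Then
$$|S_rg|\le\|g\|_\infty,\qquad|\nabla_{y,r}S_rg|\le Cr^{\beta-1}\|g\|_{C^\beta}\quad(0<\beta\le1).\tag{3.1}$$
Fix also a smooth cutoff $\theta$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$.

Let $\delta_0$ be small. For $\|h-h_0\|_{C^1}\le2\delta_0$, Lemma 1 applies uniformly to $\Gamma_h=\Theta(\{z=h\})$. Denote its phases, velocity and pressure by $D_h^\pm,u_h,p_h$, and abbreviate the subscript $h_i$ to $i$. The set $D_1^-\triangle D_2^-$ meets any ball of radius $r$ in measure at most $Cr^d\|h_2-h_1\|_\infty$. So (2.3) gives
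$$\|u_2-u_1\|_{\mathcal M}\le C(1+\|u_1\|_\infty)\|h_2-h_1\|_\infty^\gamma.\tag{3.2}$$
Suppose that both velocities are bounded and have modulus $\omega'$ in each phase. For $x_i\in D_i^\pm$ and small $r\ge\|h_2-h_1\|_\infty$, averaging over a nearby ball of radius $r$ in $D_1^\pm\cap D_2^\pm$ gives
$$|u_1(x_1)-u_2(x_2)|\le2\omega'(Cr+|x_1-x_2|)+C\big(\|h_2-h_1\|_\infty/r\big)^\gamma.\tag{3.3}$$

Let $X(y,z)$ be a bi-Lipschitz parametrization that sends $\{\pm z>0\}$ into $D_h^\pm$, with $X(y,0)=\Theta(y,h(y))$. Put $P=p_h\circ X$. The Piola transform $U=|\det DX|\,DX^{-1}(u_h\circ X)$ is divergence free, and
$$U=\mathcal U(DX,\nabla P),\qquad \mathcal U(Y,\zeta)=-k|\det Y|\,Y^{-1}(Y^{-T}\zeta+\rho e_n).$$
Thus $\partial_\zeta\mathcal U=-k\,\mathsf a(Y)$, where $\mathsf a(Y)=|\det Y|\,Y^{-1}Y^{-T}$. Our default choice is $X_h(y,z)=\Theta(y,z+h(y))$, with $P_h=p_h\circ X_h$.

Let $J=|\det D\Theta|$. The Muskat problem becomes
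$$\partial_th=\mathcal F(h):=U_n(y,0)/J(y,h(y)).\tag{3.4}$$
Here $U_n(\cdot,0)$ is the normal trace, which does not depend on the choice of $X$.

### Comparing two interfaces at scale $\tau$

Let $s=-\gamma$, or let $s$ be a positive non-integer. Suppose that $u_1$ is bounded, $h_2=h_1+g$, and
$$\|h_1-h_0\|_{C^1}\le\delta_0,\qquad\tau\le\delta_0,\qquad\tau^{-1}\|g\|_\infty+\|\nabla g\|_\infty\le\delta_0 .$$
Put
$$G=\tau^{-1}\|g\|_{s+1,\tau},\qquad m_1=1+\|u_1\|_\infty .$$
Extend $g$ by $E=\theta(z/\tau)\,g(y)$ if $s>0$, and by $E=\theta(z/\tau)\,S_{|z|}g(y)$ if $s=-\gamma$. By (3.1), in both cases
$$|\nabla E|\le C\delta_0,\qquad|\nabla E|+\tau^{-1}|E|\le CG\,(\tau/|z|)^\gamma\,1_{\{|z|<\tau\}}.\tag{3.5}$$

Set $X_1=X_{h_1}$ and $X_2(y,z)=X_1(y,z+E(y,z))$, and let $P_i,U_i$ be the corresponding transforms. The map $\Psi=X_2\circ X_1^{-1}$, extended by the identity, is bi-Lipschitz and sends $D_1^\pm$ onto $D_2^\pm$.

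We have $X_2-X_1=E\xi$, where $\xi=\int_0^1\partial_z\Theta(y,z+h_1+\lambda E)\,d\lambda$. Therefore, with $w=P_2-P_1$,
$$Z:=U_2-U_1=-A\nabla w+\mathsf B\nabla E+\mathsf bE,\qquad\operatorname{div}Z=0.\tag{3.6}$$
Here $A=k\,\mathsf a(DX_2)$, $\mathsf B\eta=\mathcal V[\xi\otimes\eta]$ and $\mathsf b=\mathcal V[D\xi]$, with
$$\mathcal V=\int_0^1\partial_Y\mathcal U\big((1-\lambda)DX_1+\lambda DX_2,\nabla P_1\big)\,d\lambda .$$
These coefficients do not involve $\nabla P_2$. This is why uniqueness will require no continuity of the second velocity.

**Lemma 2.** (a) $\|u_2\circ\Psi-u_1\|_{\mathcal M}\le Cm_1G\tau^\gamma$, and on coordinate balls
$$\big\langle|\nabla w|+|\nabla E|+\tau^{-1}|E|\big\rangle_{B_r}\le Cm_1G\,(\tau/r)^\gamma .$$
(b) If $s>0$, $G\le1$ and $[\nabla h_1]_{s,\tau}\le1$, then
$$\|\nabla w\|_{s,\tau;\{|z|<8\tau\}}+\|u_2\circ\Psi-u_1\|_{L^\infty(\mathbb R^n)}\le Cm_1G .$$

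*Proof.* (a) The field $\tilde u=(D\Psi\,u_1/\det D\Psi)\circ\Psi^{-1}$ is divergence free. With $W=p_2-p_1\circ\Psi^{-1}$ we have $\tilde u-u_2=k_2\nabla W+F$, where
$$F\circ\Psi=k_1(D\Psi^{-T}-I)\nabla p_1+(D\Psi/\det D\Psi-I)u_1 .$$
In coordinates, $|F|\le Cm_1(|\nabla E|+|E|)$. Since $2\gamma<1$, the function $|z|^{-\gamma}1_{\{|z|<\tau\}}$, transported to $\mathbb R^n$, has bounded $\mathcal M$ norm. For large balls this uses that it is supported in a slab. Now apply (3.5) and Lemma 1, and note that $w=W\circ X_2$.

(b) Apply (S) to $\operatorname{div}U_1=0$ to get $\|\nabla P_1\|_{s,\tau;\{|z|<32\tau\}}\le Cm_1$. In this norm $A$ is bounded by $C$, $\mathsf B$ and $\mathsf b$ by $Cm_1$, and $E$ and $\nabla E$ by $CG$. Then (S), (3.6) and (a) bound $\nabla w$ on $\{|z|<8\tau\}$. Darcy's law bounds $u_2\circ\Psi-u_1$ there.

Around any point outside this layer there is a ball of radius $c\tau$ on which $\Psi$ is the identity and $u_2-u_1$ is harmonic. The mean value property and (a) finish the proof. ∎

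### Smoothing an admissible interface

Assume from here through Section 5 that $\Gamma_0\in\mathcal A(M,\omega)$. Extend $u_0|_{D_0^\pm}$ to bounded functions $u_0^\pm$ on $\mathbb R^n$ with modulus $C\omega$, and put
$$\operatorname{dev}(h)=\max_\pm\|u_h-u_0^\pm\|_{L^\infty(D_h^\pm)}.$$

In the chart centered at $y_*\in\Sigma$, define the frozen values
$$Y_*=DX_{h_0}(0,0),\qquad\zeta^\pm=\nabla P_{h_0}(0,0^\pm),\qquad U_*=\mathcal U(Y_*,\zeta),\qquad J_*=J(0,h_0(0)).$$
Regard $\zeta$ and $U_*$ as piecewise constant fields. By the transmission conditions, $\operatorname{div}U_*=0$ and $\zeta=\nabla\ell$ for a continuous piecewise linear function $\ell$. Moreover,
$$\sigma_*:=\zeta_n^+-\zeta_n^-=\sigma\,(\partial_z\Theta\cdot\nu)\ge c>0 .$$

The function $V_0=\mathcal F(h_0)$ is bounded and uniformly continuous. Define
$$h^a(t)=S_th_0+tS_tV_0,$$
and fix $C_1$ with $\|h^a(t)-h_0\|_\infty\le(C_1-1)t$. Since $\nabla h_0$ and $V_0$ are uniformly continuous and the mollifier is even, for every non-integer $s>0$,
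$$\|\nabla(h^a-h_0)\|_\infty+[\nabla h^a]_{s,t}+\|\partial_th^a-V_0\|_\infty+[\partial_th^a]_{s,t}\to0\qquad(t\to0).\tag{3.7}$$
For $s>0$ let
$$\mathcal N(\tau,\delta)=\big\{h:\ \|h-h_0\|_\infty\le C_1\tau,\ \ \|\nabla(h-h_0)\|_\infty+[\nabla h]_{s,\tau}\le\delta\big\}.$$

**Lemma 3.** As $\delta\to0$, uniformly for $0<\tau\le\delta$ and $h\in\mathcal N(\tau,\delta)$,
$$\operatorname{dev}(h)+[\nabla P_h]_{s,\tau;\{|z|<8\tau\}}+\|\mathcal F(h)-V_0\|_\infty+[\mathcal F(h)]_{s,\tau}\to0 .$$

*Proof.* Fix a large $K$ and let $R=K\tau$. Below, $C$ is independent of $K$, and $o(1)$ refers to $\delta\to0$ with $K$ fixed.

By (3.2), $\langle u_h-u_0\rangle_B\le CK^{-\gamma}$ on balls of radius comparable to $R$. The phases of $h$ and $h_0$ differ on a fraction $O(1/K)$ of such a ball. So, in the chart centered at any $y_*$,
$$\langle\nabla P_h-\zeta\rangle_{B_{2R}}\le CK^{-\gamma}+o(1),\qquad\|DX_h-Y_*\|_{s,R;B_{2R}}=o(1).$$
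The field
$$U-U_*=-k\,\mathsf a(DX_h)\nabla(P_h-\ell)+\big(\mathcal U(DX_h,\zeta)-\mathcal U(Y_*,\zeta)\big)$$
is divergence free. Hence (S) gives $\|\nabla P_h-\zeta\|_{s,R;B_R}\le CK^{-\gamma}+o(1)$. This bounds all the stated quantities in the layer $\{|z|<R/2\}$.

Around any point outside that layer, $u_h-u_0$ is harmonic on a ball of radius $cR$ that meets neither interface. So $|u_h-u_0|\le CK^{-\gamma}$ at that point. Let $\delta\to0$ and then $K\to\infty$. ∎

## 4. Linearization at small scales

Put $A_*=k\,\mathsf a(Y_*)$ and $\mathsf B_*\eta=\partial_Y\mathcal U(Y_*,\zeta)[Y_*e_n\otimes\eta]$.

**Lemma 4.** Let $E$ be Lipschitz and compactly supported in $\mathbb R^n$, with $g=E(\cdot,0)$. Let $w_*$ be the finite-energy solution of $\operatorname{div}Z_*=0$, where $Z_*=-A_*\nabla w_*+\mathsf B_*\nabla E$. Then the normal trace of $Z_*$ on $\{z=0\}$ is $-J_*Lg$, where $L$ is a Fourier multiplier with symbol
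$$\sqrt{\xi\cdot Q\xi}+i\beta\cdot\xi,\qquad cI\le Q\le CI,\quad\beta\in\mathbb R^d,\quad|\beta|\le C .$$
The operator $L$ depends on $y_*$ but not on $E$.

*Proof.* For invertible $S$ we have $\mathcal U(YS,S^T\zeta)=|\det S|\,S^{-1}\mathcal U(Y,\zeta)$. Differentiating at $S=I$ in the direction $e_n\otimes\eta$ gives
$$\mathsf B_*\eta-\zeta_nA_*\eta=\eta_nU_*-(U_*\cdot\eta)e_n .$$
So, with $\pi^\pm=w_*-\zeta_n^\pm E$, on each half-space
$$Z_*=-A_*\nabla\pi^\pm+\big(U_*^\pm\partial_zE-(U_*^\pm\cdot\nabla E)e_n\big).$$
The term in parentheses is divergence free. Its normal trace is $-(U_*^\pm)'\cdot\nabla g$, where the prime denotes the first $d$ components.

Thus $\operatorname{div}(\mathsf a\nabla\pi^\pm)=0$, with $\mathsf a=\mathsf a(Y_*)$. Taking the Fourier transform in $y$ gives $e_n\cdot\mathsf a\nabla\pi^\pm=\mp\Lambda\pi^\pm$ on $\{z=0\}$, where $\Lambda$ has symbol
$$\Big(\mathsf a_{nn}\sum_{i,j\le d}\mathsf a_{ij}\xi_i\xi_j-\Big(\sum_{i\le d}\mathsf a_{ni}\xi_i\Big)^2\Big)^{1/2}\simeq|\xi| .$$
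The normal trace $N$ of $Z_*$ therefore satisfies
$$\mu^\pm N=\pm\Lambda\pi^\pm-\mu^\pm(U_*^\pm)'\cdot\nabla g .$$
Add these two identities and use $\pi^+-\pi^-=-\sigma_*g$:
$$(\mu^++\mu^-)N=-\sigma_*\Lambda g-(\mu^+U_*^++\mu^-U_*^-)'\cdot\nabla g .$$
Since $\sigma_*\ge c$, the lemma follows. ∎

**Proposition 5.** Given $s$ and $\varepsilon>0$, there is $\delta>0$ with the following property. In the chart centered at any $y_*$, let $\chi\in C_c^\infty(B_\delta)$ with $0\le\chi\le1$. Let $\tau$ be small enough, depending on $\delta$ and on bounds for the derivatives of $\chi$. Let $h_2=h_1+g$ and $G=\tau^{-1}\|g\|_{s+1,\tau}$. Assume one of the following.

* **(I)** $s>0$, $h_1\in\mathcal N(\tau,\delta)$ and $G\le\delta$.
* **(II)** $s=-\gamma$, the traces $\mathcal F(h_1),\mathcal F(h_2)$ are bounded functions, and
$$\|h_1-h_0\|_{C^1}+\operatorname{dev}(h_1)+\tau^{-1}\|g\|_\infty+\|\nabla g\|_\infty\le\delta .$$

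Then, on $\mathbb R^d$,
$$\big\|\chi\big(\mathcal F(h_2)-\mathcal F(h_1)\big)+L(\chi g)\big\|_{s,\tau}\le\varepsilon G.\tag{4.1}$$

*Proof.* Here $o(1)$ denotes a quantity that tends to zero when first $\tau\to0$ and then $\delta\to0$.

In both cases $\operatorname{dev}(h_1)=o(1)$; in case (I) this is Lemma 3. So $m_1\le C$. On $\{|y|\le2\delta,\ |z|\le\delta\}$, the coefficients in (3.6) satisfy
$$|A-A_*|+|\mathsf B-\mathsf B_*|=o(1),\qquad|\mathsf b|\le C.\tag{4.2}$$
In case (I), Lemma 3 shows that (4.2) also holds in the norm $\|\cdot\|_{s,\tau}$ on the part where $|z|<8\tau$.

Let $w_*,Z_*$ be given by Lemma 4 applied to $\chi E$. By (3.5) and Lemma 1, $\langle\nabla w_*\rangle_{B_r}\le CG(\tau/r)^\gamma$ on all balls.

Fix $y_1\in\mathbb R^d$, and put $\chi_1=\chi(y_1)$ and $R=\sqrt\tau$. Balls in $\mathbb R^n$ are now centered at $(y_1,0)$. Terms carrying the factor $\chi_1$ are omitted if $\chi_1=0$. With $v=\chi_1w-w_*$, the field
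$$\tilde Z:=\chi_1Z-Z_*=-A_*\nabla v+H$$
is divergence free in $B_R$, where
$$H=\chi_1\big[(A_*-A)\nabla w+(\mathsf B-\mathsf B_*)\nabla E+\mathsf bE\big]+\mathsf B_*\nabla\big((\chi_1-\chi)E\big).$$
On $B_R$ we have $|\chi-\chi_1|+\tau|\nabla\chi|=o(1)$. So Lemma 2(a) and (4.2) give $\langle H\rangle_{B_r}\le o(1)\,G(\tau/r)^\gamma$ for $r\le R$. Also $R^\gamma\langle\nabla v\rangle_{B_R}\le CG\tau^\gamma$. Since $\tau/R\to0$, estimate (2.2) yields
$$\langle\nabla v\rangle_{B_r}+\langle\tilde Z\rangle_{B_r}\le o(1)\,G\,(\tau/r)^\gamma\qquad(r\le4\tau).\tag{4.3}$$

We claim that
$$\big|\chi_1Z_n+J_*L(\chi g)\big|_{y_1}=|\tilde Z_n|_{y_1}\le o(1)\,G.\tag{4.4}$$
In case (I), Lemma 2(b) and (4.2) give $\|H\|_{s,\tau;B_{4\tau}}\le o(1)G$, so the claim follows from (S) and (4.3). In case (II), test $\operatorname{div}\tilde Z=0$ on $\{z<0\}$ with $r^{-d}\vartheta((y-y_1)/r)\,\theta(z/r)$. This bounds the pairing of $\tilde Z_n$ with $r^{-d}\vartheta((\cdot-y_1)/r)$ by $C\langle\tilde Z\rangle_{B_{2r}}$, and (4.3) gives the claim.

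In the same way, Lemma 2 gives $|Z_n|_{y_1}\le CG$ when $|y_1|\le2\delta$.

Finally, with $J_i=J(\cdot,h_i)$,
$$\chi\big(\mathcal F(h_2)-\mathcal F(h_1)\big)=\frac{\chi_1}{J_*}Z_n+\Big(\frac\chi{J_2}-\frac{\chi_1}{J_*}\Big)Z_n+\chi\Big(\frac{J_1}{J_2}-1\Big)\mathcal F(h_1).$$
On $B_\tau(y_1)$, the coefficient of the second term is $o(1)$ in the rescaled $C^s$ norm in case (I), and in the rescaled $C^1$ norm in case (II). It vanishes there if $|y_1|>2\delta$. The third term has seminorm at most $C\tau G$. Combine these bounds with (4.4) and take the supremum over $y_1$. ∎

## 5. Proof of Theorem A

### Linear estimates

For $L$ as in Lemma 4, $e^{-tL}$ is convolution with a translated, linearly transformed Poisson kernel. It is a contraction on $L^\infty$, and
$$\|e^{-tL}\Delta_lf\|_\infty\le Ce^{-c2^lt}\|\Delta_lf\|_\infty$$
(see [4, 16]). Also $\|Lg\|_{s,\tau}\le C\tau^{-1}\|g\|_{s+1,\tau}$.

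Let $(\partial_t+L)g=f$ on $[0,T]$. If $s>0$ and $g(0)=0$, then
$$\sup_{t\le T}t^{-1}\|g(t)\|_{s+1,t}\le C\sup_{t\le T}\|f(t)\|_{s,t}.\tag{5.1}$$
To see this, normalize the supremum on the right to one. Then $\|g(t)\|_\infty\le t$. For $2^lt\ge1$, splitting Duhamel's integral at $t/2$ gives
$$\|\Delta_lg(t)\|_\infty\le Cte^{-c2^lt/2}+C2^{-l}(2^lt)^{-s}\le Ct\,(2^lt)^{-s-1}.$$
Now use (2.1). Similarly, for a fixed $\tau\ge T$, Duhamel's formula on each block gives
$$\sup_{t\le T}\|g(t)\|_{1-\gamma,\tau}\le C\|g(0)\|_{1-\gamma,\tau}+C\tau\sup_{t\le T}\|f(t)\|_{-\gamma,\tau}.\tag{5.2}$$

For $s>0$ and a smooth cutoff $\psi$ we also have
$$\|[L,\psi]g\|_{s,\tau}\le C_\psi\,\tau^{-1/2}\|g\|_{s+1,\tau}.\tag{5.3}$$
To estimate the left side on $B_\tau(y_1)$, split $g$ with a cutoff at scale $\sqrt\tau$ around $y_1$. For the near part, replace $\psi$ by $\psi-\psi(y_1)$, whose rescaled norms there are $O(\sqrt\tau)$. For the far part, use that the kernel of $L$ is smooth and homogeneous of degree $-d-1$ away from the origin.

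### Localization

Given $\varepsilon$, take $\delta$ from Proposition 5. Using a maximal $c\delta$-separated set $\{y_i\}\subset\Sigma$, choose cutoffs $\chi_i,\psi_i,\hat\psi_i$ with values in $[0,1]$, supported in the $\delta$-ball of the chart at $y_i$, such that:

* $\sum_i\chi_i=1$, and $\psi_i=1$ on $\operatorname{supp}\chi_i$;
* $\hat\psi_i=1$ on every $\operatorname{supp}\psi_j$ that meets $\operatorname{supp}\psi_i$;
* the overlap of the supports is bounded independently of $\delta$, and the derivative bounds are independent of $i$.

Let $L_i$ be the operator of Lemma 4 at $y_i$. For small $\tau$ the cutoffs have rescaled norms at most $2$. Hence the constants $C$ multiplying $\varepsilon$ below are independent of $\varepsilon$ and $\delta$.

### Existence

Fix a non-integer $s>0$ and define $\mathcal Lg=\sum_j\psi_jL_j(\chi_jg)$. Multiply (4.1), with $\chi=\chi_j$, by $\psi_j$ and sum. Under hypothesis (I) this gives
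$$\|\mathcal F(h_1+g)-\mathcal F(h_1)+\mathcal Lg\|_{s,\tau}\le C\varepsilon\tau^{-1}\|g\|_{s+1,\tau}.\tag{5.4}$$

Now let $g$ be a function on $\mathbb R^d$, and regard $\psi_ig$ as a function on $\Sigma$. Then $\mathcal L(\psi_ig)=\hat\psi_i\mathcal L(\psi_ig)$. By (3.7), $h^a(\tau)\in\mathcal N(\tau,\delta)$ for small $\tau$. Apply both (5.4) and (4.1), the latter with $\chi=\hat\psi_i$, to $h_1=h^a(\tau)$ and a small multiple of $\psi_ig$. Subtracting eliminates $\mathcal F$. By linearity and (5.3), for small $\tau$,
$$\|\mathcal L(\psi_ig)-\psi_iL_ig\|_{s,\tau}\le C\varepsilon\tau^{-1}\|g\|_{s+1,\tau}.\tag{5.5}$$

Let $\mathcal Y_T$ be the Banach space of $f\in C((0,T];L^\infty(\Sigma))$ with $\|f\|_{\mathcal Y_T}=\sup_{t\le T}\|f(t)\|_{s,t}<\infty$. Define
$$\mathcal Rf(t)=\sum_i\psi_i\int_0^te^{-(t-t')L_i}\big(\chi_if(t')\big)\,dt' .$$
For small $T$, estimates (5.1) and (5.5) give
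$$t^{-1}\|\mathcal Rf(t)\|_{s+1,t}+\|\partial_t\mathcal Rf(t)\|_{s,t}\le C\|f\|_{\mathcal Y_t},\qquad\|(\partial_t+\mathcal L)\mathcal Rf-f\|_{\mathcal Y_T}\le C\varepsilon\|f\|_{\mathcal Y_T}.\tag{5.6}$$

On the ball $\|f\|_{\mathcal Y_T}\le c\delta$, set
$$h=h^a+\mathcal Rf,\qquad\mathcal Tf=f-\partial_th+\mathcal F(h).$$
For $c$ and $T$ small, $h(t)\in\mathcal N(t,\delta)$ for all $t\le T$.

We check that $\mathcal Tf$ is continuous in time. The function $h$ is Lipschitz in $t$ with values in $L^\infty$, and bounded in $C^{1+s}$ for $t$ away from zero. By the $\mathcal M$ bound, (S) and interior estimates, the velocities are then bounded and equicontinuous in each phase for $t$ away from zero. So (3.3) gives $\mathcal F(h)\in C((0,T];L^\infty)$.

For two elements $f,\tilde f$ of the ball,
$$\mathcal Tf-\mathcal T\tilde f=\big(I-(\partial_t+\mathcal L)\mathcal R\big)(f-\tilde f)+\big(\mathcal F(h)-\mathcal F(\tilde h)+\mathcal L(h-\tilde h)\big).$$
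By (5.6), and (5.4) with $\tau=t$, the Lipschitz constant of $\mathcal T$ is at most $C\varepsilon$. Fix $\varepsilon$ so that $C\varepsilon\le1/2$. By (3.7) and Lemma 3,
$$\|\mathcal T0\|_{\mathcal Y_T}=\|\mathcal F(h^a)-\partial_th^a\|_{\mathcal Y_T}\to0\qquad(T\to0).$$
So for small $T$ the map $\mathcal T$ is a contraction of the ball. Its fixed point gives a solution $h$ of (3.4).

The same estimates hold on each $(0,t]$, so $\|f\|_{\mathcal Y_t}\le2\|\mathcal T0\|_{\mathcal Y_t}$. Together with (3.7), (5.6) and Lemma 3, this gives
$$\|h(t)-h_0\|_{C^1}+[\nabla h(t)]_{s,t}+\|\partial_th(t)-V_0\|_\infty+\operatorname{dev}(h(t))\to0\qquad(t\to0).\tag{5.7}$$
Combine (5.7) near $t=0$ with the Hölder bounds and (3.3) away from $t=0$. It follows that $\nabla_{t,y}h$ is bounded and uniformly continuous, and so is $u$ in each space-time phase. After decreasing $T$, (5.7) also gives $\sigma\ge1/(2M)$.

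A defining function is
$$\phi(t,\Theta(y,z))=\phi_0\big(\Theta\big(y,\ z-\theta(z)(h(t,y)-h_0(y))\big)\big),$$
extended by $\phi_0$. Taking $s=1/2$ proves part 1. All bounds and moduli of the solution depend only on $(M,\omega)$. In particular, all $\Gamma(t)$ lie in a single class $\mathcal A(M_1,\omega_1)$.

### Uniqueness and stability

Consider a classical stable solution and a $C^1$ solution, both starting from $\Gamma_0$. For a short time, the implicit function theorem represents them by uniformly $C^1$ solutions $h_1,h_2$ of (3.4). Put $g=h_2-h_1$.

Use the localization with $s=-\gamma$, and fix $\tau$ small enough for Proposition 5. By uniform continuity, hypothesis (II) holds on some interval $[0,T']$ with $0<T'\le\tau$. On this interval,
$$(\partial_t+L_i)(\chi_ig)=\chi_i\big(\mathcal F(h_2)-\mathcal F(h_1)\big)+L_i(\chi_ig).$$
Apply (4.1) and (5.2), and recombine the pieces using the bounded overlap:
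$$\sup_{t\le T'}\|g\|_{1-\gamma,\tau}\le C\|g(0)\|_{1-\gamma,\tau}+C\varepsilon\sup_{t\le T'}\|g\|_{1-\gamma,\tau}.$$
The supremum is finite because $g$ is bounded in $C^1$. With $\varepsilon$ chosen so that $C\varepsilon\le1/2$, we obtain
$$\sup_{t\le T'}\|g(t)\|_{C^{3/4}}\le C\|g(0)\|_{C^{3/4}}.\tag{5.8}$$
Since $g(0)=0$, the solutions agree on $[0,T']$. Restarting at the last time up to which they agree proves part 2.

For part 4, let $\eta=\|\phi_0-\tilde\phi_0\|_\infty$. We may assume that $\eta$ is small, since the Hausdorff distance is at most $2M_1$. By interpolation with the common modulus $\omega$, $\nabla(\phi_0-\tilde\phi_0)$ is then small too. So $\tilde\Gamma_0=\Gamma_{h_0+g(0)}$, with $\|g(0)\|_\infty\le C\eta$ and $\|\nabla g(0)\|_\infty$ small. Both solutions obey uniform bounds, so (II) holds on an interval depending only on $(M,\omega)$. Decrease $T$ accordingly. Then (5.8) and $\|g(0)\|_{C^{3/4}}\le C\eta^{1/4}$ prove part 4.

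### Smoothing and continuation

The construction works for every non-integer $s>0$, with a time $T_s$ that is uniform on $\mathcal A(M_1,\omega_1)$. Apply it starting from each $\Gamma(t_0)$ and use uniqueness. This shows that $\Gamma(t)$ is $C^{1+s}$ for all $t>0$ and all $s$. The rates in part 3 follow from (5.7) with $s>j$.

Finally, suppose that $\Gamma(t_j)\in\mathcal A(M',\omega')$ for some sequence $t_j\uparrow T^*<\infty$. For large $j$, the solution starting from $\Gamma(t_j)$ exists beyond $T^*$. By uniqueness it extends the given solution. The two defining functions can be joined by a time-dependent convex combination on the overlap. This contradiction proves part 5. ∎

## 6. Proof of Theorem B

**Part 1.** Use the coordinates attached to $\phi$. Lemma 2 and (3.2) do not require the reference interface to be admissible. Put
$$\phi_j=x_n+\Delta_{<j}(\phi-x_n),\qquad a_j=2^j\|\phi_{j+1}-\phi_j\|_\infty,\qquad\text{so that}\quad\sum_ja_j<\infty .$$
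For large $j$, $\{\phi_j=0\}=\Gamma_{h_j}$, and $h_j\to h_0$ in $C^1$.

Let $\tau=2^{-j}$ and $\phi^\lambda=\phi_j+\lambda(\phi_{j+1}-\phi_j)$ for $0\le\lambda\le1$. Bernstein's inequality gives
$$|\nabla^m\partial_\lambda\phi^\lambda|\le Ca_j\tau^{1-m}\qquad(m\ge0).$$
Uniform continuity of $\nabla\phi$ gives $|\nabla^m\phi^\lambda|=o(\tau^{1-m})$ for $m\ge2$. Differentiating the identity $\phi^\lambda(\Theta(y,h^\lambda(y)))=0$ in $y$ and $\lambda$, we obtain for large $j$
$$[\nabla h_j]_{1/2,\tau}\le1,\qquad\tau^{-1}\|h_{j+1}-h_j\|_{3/2,\tau}\le Ca_j .$$

Each $u_j$ is bounded and Hölder continuous in each phase, by (S). Lemma 2(b) provides maps $\Psi_j$ with $|D\Psi_j-I|+2^j|\Psi_j-\mathrm{id}|\le Ca_j$ and
$$\|u_{j+1}\circ\Psi_j-u_j\|_\infty\le Ca_j(1+\|u_j\|_\infty).$$
Since $\prod(1+Ca_j)<\infty$, the $u_j$ are uniformly bounded.

As $l\to\infty$, the compositions $\Psi_l\circ\dots\circ\Psi_j$ converge to a bi-Lipschitz map $\Phi_j$ that sends the phases of $\phi_j$ onto those of $\phi$. By (3.2), $u_l\to u$ in $\mathcal M$. Summing the last estimate therefore gives
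$$\|u\circ\Phi_j-u_j\|_\infty\le C\sum_{l\ge j}a_l .$$
This proves part 1. The bound and modulus of $u$ depend only on (1.2) and on the tails of $\sum a_l$.

**Part 2.** Use graph coordinates, and let $f_0^m\to f_0\in\mathcal O$ in $\mathcal B$. The tails are uniformly small, so the velocities have a common bound and modulus. By (3.3), $\sigma^m\to\sigma$ uniformly. Hence $\mathcal O$ is open, and for large $m$ the data lie in a single class $\mathcal A(M,\omega)$. Theorem A gives solutions on a common interval $[0,T_1]$.

By (2.1), $\|g\|_{\mathcal B}\le Ct^{-1}\|g\|_{3/2,t}$. In the notation of Section 5,
$$h(t)-h_0=(S_th_0-h_0)+tS_tV_0+\mathcal Rf(t).$$
As $t\to0$, each term tends to zero in $\mathcal B$, uniformly in $m$:

* For the first term, the data form a compact subset of $\mathcal B$.
* For the second, $tS_t:L^\infty\to\mathcal B$ is uniformly bounded and tends to zero on $C^2_b$, while the functions $V_0$ are bounded and equicontinuous.
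* For the third, use (5.6) and $\|f\|_{\mathcal Y_t}\to0$.

Away from $t=0$, the solutions are bounded in $C^{3/2}$, are Lipschitz in time with values in $L^\infty$, and converge uniformly by (5.8). Interpolation now gives continuity in time and convergence in $C([0,T_1];\mathcal B)$.

Let $\bar T$ be the supremum of the times up to which this convergence holds, and suppose $\bar T<T^*$. Choose $t_m\uparrow\bar T$ so slowly that $\sup_{t\le t_m}\|f^m(t)-f(t)\|_{\mathcal B}\to0$. Then $f^m(t_m)\to f(\bar T)\in\mathcal O$. The local result applied to these data extends the convergence beyond $\bar T$, a contradiction. ∎

## 7. Proof of Theorem C

Put
$$c_0=\frac{\rho^--\rho^+}{\mu^--\mu^+},\qquad\Pi=p+(\rho-c_0\mu)x_n,\qquad\mathsf A=\frac{\mu^--\mu^+}{\mu^-+\mu^+}\ne0 .$$
The constant $\rho-c_0\mu$ is the same in both phases. Hence $u+c_0e_n=-k\nabla\Pi$ and $\operatorname{div}(k\nabla\Pi)=0$.

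For a smooth graph through the origin, define its *state* to be $(\mathsf t,\mathsf n)$. Here $\mathsf t$ is the tangential gradient of $\Pi$ at $0$, and $\mathsf n=-k\partial_\nu\Pi(0)$. Then
$$\sigma(0)=(\mu^--\mu^+)\,\mathsf n .$$

### The effect of one bump

Let $f,\varphi\in C_c^\infty(\mathbb R^d)$ vanish at $0$, and set $f_\tau=f+\eta\,\tau\varphi(\cdot/\tau)$. By (2.3), $\|\nabla(\Pi_\tau-\Pi)\|_2\le C\tau^{n/2}$.

Rescale by $1/\tau$ and let $\tau\to0$. The interfaces converge locally smoothly to the graph of $\nabla f(0)\cdot y+\eta\varphi(y)$. The functions $\tau^{-1}(\Pi_\tau(\tau x)-\Pi_\tau(0))$ converge along subsequences to $\ell+W$. Here $\ell=\mathsf t\cdot x-\mu^\pm\mathsf n\,\nu\cdot x$ is the piecewise linear tangent of $\Pi$ at $0$, and
$$\nabla W\in L^2(\mathbb R^n),\qquad\operatorname{div}\big(k\nabla(\ell+W)\big)=0,$$
with $k$ the coefficient of the limiting interface. This problem determines $\nabla W$ uniquely. By (S), the one-sided gradients at $0$ converge.

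So the state of $f_\tau$ tends to $\mathsf M_\varphi(\eta)(\mathsf t,\mathsf n)$. The map $\mathsf M_\varphi(\eta)$ is linear and depends only on $\varphi$, $\eta$ and the tangent plane of $f$ at $0$.

Flatten the limiting interface by $(y,z)\mapsto(y,\nabla f(0)\cdot y+z+\eta\theta(z)\varphi(y))$. The coefficients then depend smoothly on $\eta$, and are independent of $\eta$ outside a compact set. By Lax–Milgram and (S), the solution and $\mathsf M_\varphi(\eta)$ are smooth in $\eta$ near $0$, with $\mathsf M_\varphi(0)=I$.

We compute the derivative at $\eta=0$, using orthonormal coordinates on the tangent plane. To first order the normal displacement is $\eta g$, where $g=\nu_n\varphi$ is regarded as a function on that plane. As in Lemma 4, the first variations $\pi^\pm$ of the potential are harmonic with finite energy in the two half-spaces. Let $\dot Q$ be the variation of the boundary value of the potential. The transmission conditions give
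$$\dot Q=\pi^\pm-\mu^\pm\mathsf n\,g,\qquad\dot{\mathsf n}=\pm k^\pm|D|\pi^\pm+k^\pm\,\mathsf t\cdot\nabla g .$$
The component of $\dot{\mathsf t}$ in the tangent plane is $\nabla\dot Q$. Solving these equations, we find at the origin
$$\dot{\mathsf n}=-\mathsf A\,\mathsf n\,|D|g+\frac{2\,\mathsf t\cdot\nabla g}{\mu^++\mu^-},\qquad\dot{\mathsf t}_{\tan}=-\frac{2\,\mathsf n\,\nabla g}{k^++k^-}-\mathsf A\,\nabla|D|^{-1}(\mathsf t\cdot\nabla g).\tag{7.1}$$

### The cost of many bumps

The functions $\varphi_\tau=\tau\varphi(\cdot/\tau)$, $\tau\le1$, satisfy
$$2^{j(1+d/r)}\|\Delta_j\varphi_\tau\|_{L^r}\le C\min\big(2^j\tau,(2^j\tau)^{-1}\big).$$
Suppose $\tau_{i+1}\le\tau_i/2$. For $\sum_{i=1}^N\varphi_{\tau_i}$, the corresponding sequence in $j$ is bounded by $C$ in $\ell^\infty$ and by $CN$ in $\ell^1$. If the supports are also disjoint, it follows that
$$\Big\|\sum_{i=1}^N\varphi_{\tau_i}\Big\|_{C^1\cap B^{1+d/r}_{r,q}}\le C_\varphi N^{1/q}.\tag{7.2}$$

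### The construction

*Step 1: create a tangential component.* The graph $f=0$ has state $(0,c_0)$, and $c_0\ne0$. Add one bump with $\nabla\varphi(0)\ne0$ and with $\eta,\tau$ small. By (7.1), we obtain a graph of norm less than $\varepsilon/3$ whose state $(\mathsf t,\mathsf n)$ has $\mathsf t\ne0$. Its tangent plane at $0$ stays fixed until the last bump is added.

*Step 2: choose the last bump.* Take $\varphi^*$ with $\mathsf t\cdot\nabla g^*(0)\ne0$. By (7.1) there is a small $\eta^*$, of the appropriate sign, such that $\mathsf M_{\varphi^*}(\eta^*)(\mathsf t,0)$ has $\sigma<0$. We may assume that $\eta^*\varphi^*_\tau$ has norm less than $\varepsilon/3$ for all $\tau\le1$. By linearity and continuity, we can fix $\lambda$ so large that
$$\mathsf M_{\varphi^*}(\eta^*)\big(e^{\lambda/d}\mathsf t,\ e^{-\lambda}\mathsf n\big)\quad\text{also has }\sigma<0 .$$

*Step 3: make the state nearly tangential.* Choose $\varphi$ so that $g$ is radial on the tangent plane, vanishes near $0$, and satisfies $\mathsf A\,|D|g(0)=1$. This is possible because $|D|g(0)=-c_d\int g(y)|y|^{-d-1}dy$ for such $g$.

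These bumps do not change the tangent plane at $0$. By radial symmetry, $\nabla^2|D|^{-1}g(0)=-d^{-1}|D|g(0)\,I$. So (7.1) reads $\dot{\mathsf t}=\mathsf t/d$ and $\dot{\mathsf n}=-\mathsf n$. Therefore
$$\mathsf M_\varphi(\lambda/N)^N(\mathsf t,\mathsf n)\longrightarrow\big(e^{\lambda/d}\mathsf t,\ e^{-\lambda}\mathsf n\big)\qquad(N\to\infty).$$

Take $N$ large, and add the bumps $(\lambda/N)\varphi_{\tau_i}$, $1\le i\le N$, choosing $\tau_1\gg\dots\gg\tau_N$ successively. The resulting state is as close as we wish to this limit. The supports are disjoint, so by (7.2) the added norm is at most $C\lambda N^{1/q-1}$. Since $q>1$, this is less than $\varepsilon/3$ for large $N$.

Finally add $\eta^*\varphi^*_\tau$ with $\tau$ small. The resulting graph has norm less than $\varepsilon$, and $\sigma(0)<0$. ∎

## 8. Examples of admissible interfaces

Assume $\rho^->\rho^+$.

**Arbitrarily rough normals.** Take disjoint balls $B_j\subset\mathbb R^n$ centered at points $(y_j,0)$, and $0\ne\varphi\in C_c^\infty$. Put
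$$f=\sum_{j\ge1}\frac\eta j\,\tau_j\,\varphi\Big(\frac{y-y_j}{\tau_j}\Big),$$
and let $u_j$ be the velocity of the $j$-th partial sum.

Choose the $\tau_j$ successively small. Lemma 2(b) gives $\|u_j\circ\Psi_j-u_{j-1}\|_\infty\le C(\eta/j)(1+\|u_{j-1}\|_\infty)$, with $\Psi_j$ equal to the identity outside $\frac12B_j$. By (2.3) and (S), we may also require this difference to be at most $2^{-j}\eta$ outside $B_j$.

Since the balls are disjoint, for small $\eta$ the functions $u_j\circ\Psi_j\circ\dots\circ\Psi_1$ remain $O(\eta)$ and converge uniformly. So the graph of $f$ is admissible. If $\tau_j\to0$ fast enough, $\nabla f$ violates any prescribed modulus of continuity, and $f\notin\mathcal B$ because $\sum1/j=\infty$.

**Handles and overhangs.** Let $\Gamma\subset\mathbb T^d\times\mathbb R$ be any smooth connected interface whose two phases are connected. Let $H^\pm$ be harmonic in $D^\pm$ and zero on $\Gamma$, with $H^\pm-x_n$ bounded. Let $N^\pm\ge0$ be the Dirichlet-to-Neumann operators. They are isomorphisms from $C^{1,\alpha}(\Gamma)/\mathbb R$ onto the mean-zero functions in $C^\alpha(\Gamma)$.

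With $Q=\Pi|_\Gamma$, we have $-k\partial_\nu\Pi=c_0\partial_\nu H^\pm\pm k^\pm N^\pm Q$. Put $\kappa=\mu^+/\mu^-$ and solve for $Q$. This gives
$$\sigma=(\rho^--\rho^+)\Big(\partial_\nu H^--\kappa N^-(N^++\kappa N^-)^{-1}\big(\partial_\nu H^--\partial_\nu H^+\big)\Big).$$
By Hopf's lemma, $\partial_\nu H^->0$. So every such interface, of any topological type, is admissible when $\mu^+/\mu^-$ is small enough.
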